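\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\arabic*),font=\upshape}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fS}{\mathfrak{S}}
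\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\KK}{K\!K}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ev}{ev}
\renewcommand{\Re}{\operatorname{Re}}

\title{Local ellipticity and the unbounded Kasparov product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a criterion for a half-closed module $\D$ to represent the Kasparov product of two half-closed modules $\D_1$ and $\D_2$. Besides the connection condition and a domain condition, it asks only for a local elliptic estimate which is uniform along the line segment from $\D_1\hot1$ to $\D$. As a consequence, the local positivity condition of van den Dungen implies the product formula without any further hypothesis: no strong positivity, differentiability, approximate unit or essentiality is needed. Moreover, the anti-commutator of $\D_1\hot1$ and $\D$ may have a negative part of \emph{second} order, of any relative size $\kappa<2$. Examples show that the constant $2$ and the order of the remainder are optimal, and that a common core is not a sufficient domain condition. The proof uses an adiabatic deformation, and applies in cases where the bounded transforms violate the positivity condition of Connes and Skandalis.

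\medskip\noindent
\emph{Keywords}: Unbounded $\KK$-theory; the Kasparov product; symmetric operators; adiabatic limits.

\noindent
\emph{Mathematics Subject Classification 2020}: 19K35.
\end{abstract}

\section{Introduction}

The Kasparov product $\KK(A,B)\times\KK(B,C)\to\KK(A,C)$ of \cite{Kas80} comes from an existence theorem, so in practice one guesses a representative and then has to verify the guess. For bounded cycles this is done with the connection and positivity conditions of Connes and Skandalis \cite{CS84}. For the unbounded cycles of Baaj and Julg \cite{BJ83}, the corresponding tool is Kucerovsky's theorem \cite{Kuc97}. Let $\D_1$ and $\D_2$ be the operators of the two factors, let $\D$ be the candidate for the product, and put $\mS:=\D_1\hot1$. In its usual form, the theorem requires a connection condition, the inclusion $\Dom\D\subset\Dom\mS$, and a global bound $2\Re\la\mS\psi|\D\psi\ra\geq-c\la\psi|\psi\ra$. Lesch and Mesland \cite{LM19} later treated sums of weakly anti-commuting operators, for which this bound may fail.

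Operators on incomplete spaces are in general only symmetric, and are described by Hilsum's half-closed modules \cite{Hil10}. Kaad and van Suijlekom \cite{KS19} extended Kucerovsky's theorem to this setting, using localising elements which commute with $\D_1$. The strongest results known to us are those of van den Dungen \cite{Dun20b}. He introduced the \emph{local positivity condition}, which asks that $u_n\Dom\D\subset\Dom\mS$ and
\begin{equation}\label{eq:intro_pos}
2\Re\la\mS u_n\psi|\D u_n\psi\ra\geq-c_n\big\la u_n\psi\big|(1+\D^*\D)^{\frac12}u_n\psi\big\ra ,\qquad\psi\in\Dom\D .
\end{equation}
Here $\{u_n\}$ is an almost idempotent approximate unit, which is assumed to exist in the given dense subalgebra $\A\subset A$, and the representation of $A$ is assumed to be essential. The product formula is derived from \eqref{eq:intro_pos} under one of two extra hypotheses. Either a positive multiple of $\la\mS u_n\psi|\mS u_n\psi\ra$ can be added to the right-hand side \cite[Theorem 6.11]{Dun20b}, or $u_n[\D,u_n]u_{n+2}$ satisfies a differentiability condition \cite[Theorem 6.13]{Dun20b}.

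In this article we improve on these results in three ways.
\begin{enumerate}[label=(\Roman*)]
\item All the extra hypotheses are removed. It suffices to check local positivity on any set $\Lambda\subset\A$ which generates a dense left ideal of $A$.
\item The lower bound \eqref{eq:intro_pos} is relaxed to
\begin{equation}\label{eq:intro_angle}
2\Re\la\mS a\psi|\D a\psi\ra\geq-\kappa_a\|\mS a\psi\|\,\|\D a\psi\|-c_a\|\psi\|\big(\|\psi\|+\|\mS a\psi\|+\|\D a\psi\|\big)
\end{equation}
for $a\in\Lambda$, with arbitrary $\kappa_a<2$. For $\kappa_a=2$ this is just the Cauchy--Schwarz inequality.
\item The domain inclusion may be replaced by the requirement that $\mS+\D$ is half-closed.
\end{enumerate}
All of this follows from our main result, Theorem \ref{thm:main}, in which positivity is replaced by the \emph{local ellipticity} estimate
\begin{equation}\label{eq:intro_ell}
(1-\tau)\|a\mS\psi\|\leq c_a\big(\|(1-\tau)\mS\psi+\tau\D\psi\|+\|\psi\|\big),\qquad\tau\in[0,1] .
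\end{equation}
For differential operators on a submersion, this estimate holds as soon as $(1-\tau)\mS+\tau\D$ is elliptic for every $\tau>0$ (Proposition \ref{prop:submersion}).

The proofs in \cite{Kuc97,KS19,Dun20b} verify the Connes--Skandalis positivity condition for suitable bounded transforms. Under \eqref{eq:intro_ell} that condition can fail (Remark \ref{rem:CS}), so we proceed differently. We show that the family $(1-\tau)\mS+\tau\D$ defines a single $\KK$-class with coefficients in a deformation algebra $\fB$ built from $\D_2$. At $\tau=1$ this class is $[\D]$. At $\tau=0$ it becomes an \emph{exterior} product, which is known explicitly, and evaluation at $\tau=0$ is injective on $\KK$-theory.

Several ingredients are borrowed. The algebra $\fB$ is the extension associated by Connes and Higson \cite{CH90} with the asymptotic morphism $b\hot f\mapsto bf(\tau\D_2)$, in the graded form of \cite{HKT98}. Its use is modelled on Connes' tangent groupoid proof of the index theorem \cite[\S II.5]{Con94}. For the role of complete positivity in passing from asymptotic morphisms to $\KK$-theory, see \cite{HLT99}. The localised operators are those of \cite{KS19}, and we glue their bounded transforms by Higson's formula \cite{Hig89}, as in \cite{Dun20a,Dun20b}.

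Section \ref{sec:prelim} contains preliminaries, and Section \ref{sec:loc} describes $\KK$-classes by local data. In Section \ref{sec:ell} we construct an approximate unit adapted to \eqref{eq:intro_ell}, and prove that the localised sums are self-adjoint. The deformation is carried out in Section \ref{sec:def}. Section \ref{sec:product} contains the main theorem, its consequences, and the examples which show that the hypotheses are sharp. Numbered references to \cite{Dun20b} follow the arXiv version.

\subsection{Notation}

Algebras, modules, commutators and tensor products are $\Z_2$-graded. The $C^*$-algebra $A$ is separable, coefficient algebras are $\sigma$-unital, and Hilbert modules are countably generated. We put $\ve_a:=(-1)^{\deg a}$; formulas containing this sign refer to homogeneous elements. We write $\End(E)$ and $\End^0(E)$ for the adjointable and the compact operators, and $2\Re\la\psi|\phi\ra:=\la\psi|\phi\ra+\la\phi|\psi\ra$. Inequalities between inner products and scalars are read in the unitisation of the coefficient algebra. Bounded commutators are identified with their closures. If $A$ acts on $E$, then $E':=\overline{AE}$. Finally,
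\[
I:=(0,1],\qquad\varphi(x):=\tfrac2\pi\arctan x .
\]
We often use that $QT$ is adjointable whenever $Q$ is regular and $T$ is an adjointable operator with range in $\Dom Q$. For regular operators we refer to \cite{Lan95}.

\section{Preliminaries on \texorpdfstring{$\KK$}{KK}-theory}\label{sec:prelim}

Let $\rho$ be a $*$-homomorphism from $R$ to the compact operators on a Hilbert $R_1$-module $N$. Then $(E,F)\mapsto(E\hot_\rho N,F\hot1)$ defines a map $\rho_*\colon\KK(A,R)\to\KK(A,R_1)$, and $\rho_*(x\otimes_By)=x\otimes_B\rho_*y$. We need the following two known results.

\begin{thm}[{\cite[Theorem 1.1]{Ska85}, \cite[\S19.5]{Bla98}}]\label{thm:exact}
Let $0\to J\to R\to R/J\to0$ be an extension of graded $\sigma$-unital $C^*$-algebras with an even, completely positive, contractive section. Then $\KK(A,J)\to\KK(A,R)\to\KK(A,R/J)$ is exact.
\end{thm}

\begin{lem}\label{lem:CS}
Let $(A,E,F)$ and $(A,E',F')$ be Kasparov modules with $F$ and $F'$ self-adjoint. Suppose that $F'a-\ve_aaF\colon E\to E'$ is compact for all $a\in A$. Then $[F']=[F]$.
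\end{lem}
\begin{proof}
Since $E'=A\hot_AE$, this is \cite[Theorem A.3]{CS84} with first factor $1_A=[(A,A,0)]$.
\end{proof}

Let $Q$ and $Q'$ be odd regular self-adjoint operators on $E$. We say that $a\in\End(E)$ \emph{intertwines} $Q'$ with $Q$ if $a\Dom Q'\subset\Dom Q$ and $Qa-\ve_aaQ'$ extends to an adjointable operator $K$. This is equivalent to the identity
\begin{equation}\label{eq:resolvent}
(Q+i\lambda)^{-1}a-a(\ve_aQ'+i\lambda)^{-1}=-(Q+i\lambda)^{-1}K(\ve_aQ'+i\lambda)^{-1}
\end{equation}
for one, and then for every, real $\lambda\neq0$. We put $\Delta(a):=\varphi(Q)a-\ve_aa\varphi(Q')$.

\begin{lem}\label{lem:intertwine}
If $a$ intertwines $Q'$ with $Q$, then $\|\Delta(a)\|\leq\frac2\pi\|K\|$. Suppose further that $\A_0\subset\End(E)$ is a graded $*$-algebra, and that each homogeneous $a\in\A_0$ intertwines both $Q'$ and $Q$ with $Q$ and makes $a(Q\pm i)^{-1}$ compact. Then $\Delta(a)$ is compact for all $a\in\overline{\A_0}$.
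\end{lem}
\begin{proof}
We have $\frac1\pi\int_{1\leq|\lambda|\leq r}(x+i\lambda)^{-1}d\lambda=\varphi(x)-\varphi(x/r)$. Letting $r\to\infty$, we see that $\Delta(a)$ is $\frac1\pi$ times the norm-convergent integral of the right-hand side of \eqref{eq:resolvent} over $|\lambda|\geq1$. This gives the norm bound. It also shows that both terms in
\[
\Delta(a_1a_2)=[\varphi(Q),a_1]a_2+\ve_{a_1}a_1\Delta(a_2)
\]
are compact for $a_1,a_2\in\A_0$. Such products span a dense subspace of $\overline{\A_0}$.
\end{proof}

\subsection{Half-closed modules}

For a regular symmetric operator $\D$ on $E$, let $\Lip(\D)$ consist of those $a\in\End(E)$ which preserve $\Dom\D$ and for which $[\D,a]$ is bounded. Let $\Lip^*(\D)$ be the subset on which moreover $a\Dom\D^*\subset\Dom\D$. If $a,a^*\in\Lip^*(\D)$, then $[\D,a]$ is adjointable, and by duality $\D a=[\D,a]+\ve_aa\D^*$ on $\Dom\D^*$.

\begin{defn}[\cite{Hil10}]
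Let $A$ act on a Hilbert $B$-module $E$, let $\A\subset A$ be a dense $*$-subalgebra, and let $\D$ be an odd regular symmetric operator on $E$. The triple $(\A,E,\D)$ is a \emph{half-closed module} if $\A\subset\Lip^*(\D)$ and $a(1+\D^*\D)^{-1}$ is compact for all $a\in A$. It is an \emph{unbounded Kasparov module} if in addition $\D=\D^*$.
\end{defn}

By \cite[Theorem 3.2]{Hil10}, the operator $F_\D:=\D(1+\D^*\D)^{-\frac12}$ defines a Kasparov module, whose class we denote by $[\D]\in\KK(A,B)$. If $\D=\D^*$, then $\varphi(\D)$ represents the same class.

The doubled operator in the next lemma is a standard device (see \cite{KS19,Dun20b}). With a non-essential representation, it turns a half-closed module into a self-adjoint one.

\begin{lem}\label{lem:dilation}
Let $(\A,E,\D)$ be half-closed. On $\hat E:=E\oplus E$ put $\hat\D:=\big(\begin{smallmatrix}0&\D^*\\\D&0\end{smallmatrix}\big)$. Let $V\colon E\to\hat E$ be the isometry $V\psi:=2^{-\frac12}(\psi,\psi)$, and let $a\in A$ act as $VaV^*$. Then $(\A,\hat E,\hat\D)$ is an unbounded Kasparov module, and $[\hat\D]=[\D]$.
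\end{lem}
\begin{proof}
The operator $\hat\D$ is regular and self-adjoint, with $V\D\subset\hat\D V$ and $V^*\hat\D\subset\D^*V^*$. So for $a\in\A$, the operator $VaV^*$ maps $\Dom\hat\D$ into $V\Dom\D$, and $[\hat\D,VaV^*]=V[\D,a]V^*$. Since $aV^*(\hat\D\pm i)^{-1}$ has range in $\Dom\D$, the operator $Va_1aV^*(\hat\D\pm i)^{-1}$ is compact for all $a_1\in A$. This proves the first claim.

With respect to $\hat E=VE\oplus(VE)^\perp$, the representation vanishes on the second summand. Hence the off-diagonal entries of $F_{\hat\D}$ are locally compact. Finally, $V^*F_{\hat\D}V=\frac12(F_\D+F_\D^*)$ is a locally compact perturbation of $F_\D$.
\end{proof}

\subsection{The connection condition}

\begin{assumption}\label{ass:main}
We are given half-closed modules $(\A,(E_1)_B,\D_1)$, $(\B,(E_2)_C,\D_2)$ and $(\A,E_C,\D)$, where $E=E_1\hot_BE_2$ carries the representation of $A$ induced from $E_1$. We write $\mS:=\D_1\hot1$. None of the representations is required to be essential.
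\end{assumption}

The operator $\mS$ is regular and symmetric, with $\mS^*=\D_1^*\hot1$, so that $\A\subset\Lip^*(\mS)$. Enlarging $\A$ affects neither the $\KK$-classes nor the validity of our hypotheses. In the proofs we therefore assume that $\A$ contains every homogeneous $a\in A$ with $a,a^*\in\Lip^*(\D_1)\cap\Lip^*(\D)$.

For $\xi\in E_1$, let $T_\xi\colon E_2\to E$ be the operator $\eta\mapsto\xi\hot\eta$.

\begin{defn}\label{defn:connection}
The \emph{connection condition} holds if there is a graded subspace $\E_1\subset E_1$, whose closure contains $E_1'$, such that
\[
\begin{pmatrix}0&T_\xi\\T_\xi^*&0\end{pmatrix}\in\Lip(\D\oplus\D_2)\qquad\text{for all }\xi\in\E_1 .
\]
\end{defn}

\begin{lem}\label{lem:connection}
Suppose that the connection condition holds. Without changing $E$, $\mS$, $\D$ or $[\D_2]$, we may assume that $\D_2$ is self-adjoint, and that $\E_1$ is a dense $\A$-invariant subspace of $E_1'$.
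\end{lem}
\begin{proof}
Replace $\E_1$ by the span of $\A\E_1\B$, which is dense in $E_1'$. For $\zeta=a\xi b$, the operator $T_\zeta=aT_\xi b$ maps $\Dom\D_2^*$ into $\Dom\D$, and $\D T_\zeta-\ve_\zeta T_\zeta\D_2^*$ is bounded. Likewise, $T_\zeta^*$ maps $\Dom\D$ into $\Dom\D_2$ with bounded commutator. Now replace $\D_2$ by $\hat\D_2$. We have $E_1\hot_B\hat E_2=E$, and $T_\zeta$ becomes $T_\zeta V^*$. The claim follows from $V\D_2\subset\hat\D_2V$ and $V^*\hat\D_2\subset\D_2^*V^*$.
\end{proof}

\section{Localisations of half-closed modules}\label{sec:loc}

In this section, $\{u_n\}_{n\geq0}\subset\A$ is an even, positive, contractive approximate unit for $A$ which is \emph{almost idempotent}, meaning that $u_{n+1}u_n=u_n$. We will construct one in Proposition \ref{prop:unit}. We put
\[
\A_n:=\{a\in\A:u_na=au_n=a\},\qquad A_n:=\overline{\A_n} .
\]
These algebras increase with $n$, their union is dense in $A$, and $u_n\in\A_{n+1}$.

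\subsection{Localised operators}

\begin{lem}[{\cite[Lemma 3.2]{KS19}}]\label{lem:KS}
Let $Q$ be a regular symmetric operator with $u_n\in\Lip^*(Q)$. Then
\[
Q^{(n)}:=Qu_n^2-[Q,u_n]u_n,\qquad\Dom Q^{(n)}:=\{\psi:u_n^2\psi\in\Dom Q\},
\]
is regular and self-adjoint. It has $\Dom Q$ as a core, and $Q^{(n)}\psi=u_nQu_n\psi$ whenever $u_n\psi\in\Dom Q$.
\end{lem}

For $m>n$, the operator $u_m$ commutes with $Q^{(n)}$, and $u_mQ^{(n)}=Q^{(n)}$. Thus $Q^{(n)}$ restricts to a regular self-adjoint operator on $E'$, for which we use the same symbol. Two self-adjoint operators which agree on a core of one of them are equal. Hence $\mS^{(n)}=\D_1^{(n)}\hot1$ and $\hat\D^{(n)}=V\D^{(n)}V^*$.

Suppose that $Q$ is odd with $\A\subset\Lip^*(Q)$, and let $a\in\A_n$ and $m\geq n$. Since $a=au_n^2$, we have $a\Dom Q^{(n)}\subset\Dom Q$. On $\Dom Q^{(n)}$ we compute
\begin{equation}\label{eq:KQ}
\begin{aligned}
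Qa-\ve_aaQ^{(n)}&=K_Q:=[Q,a]u_n^2+\ve_aa[Q,u_n]u_n ,\\
Q^{(m)}a-\ve_aaQ^{(n)}&=u_mK_Q .
\end{aligned}
\end{equation}
If $(\A,E,Q)$ is half-closed and $a\in A_n$, then
\begin{equation}\label{eq:loc_cpt}
a(Q^{(n)}\pm i)^{-1}=a(1+Q^*Q)^{-\frac12}\cdot(1+Q^*Q)^{\frac12}u_n^2(Q^{(n)}\pm i)^{-1}\quad\text{is compact.}
\end{equation}
This operator is unchanged by multiplication with $u_{n+1}$ on either side, so it is also compact on $E'$.

\subsection{Local cycles}

\begin{defn}
Let $A$ act essentially on a Hilbert $R$-module $M$. A \emph{local cycle} on $M$ is a sequence of odd self-adjoint contractions $F_n$ such that $F_ma-\ve_aaF_n$ and $(1-F_n^2)a$ are compact for all $a\in A_n$ and $m\geq n$.
\end{defn}

The next two results adapt the localised representative of \cite{Hig89} and \cite[\S4.2]{Dun20b} to our needs.

\begin{lem}\label{lem:glue}
For a local cycle $\{F_n\}$, there is an odd self-adjoint $F\in\End(M)$ such that $(F-F_n)a$ is compact for all $n$ and all $a\in A_n$. Any such $F$ defines a Kasparov module. Its class $[F_\bullet]\in\KK(A,R)$ depends only on $\{F_n\}$, and $\rho_*[F_\bullet]=[F_\bullet\hot1]$.
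\end{lem}
\begin{proof}
Write $\sim$ for equality modulo compact operators. For $a\in A_n$ and $m\geq n$ we have $[F_n,a]\sim0$ and $F_ma\sim F_na$. Put $\chi_k:=(u_k-u_{k-1})^{\frac12}\in A_{k+1}$, where $u_{-1}:=0$, and set
\[
F:=\sum_{k\geq0}\chi_kF_{k+1}\chi_k .
\]
The partial sums are self-adjoint contractions, and $\chi_kA_n=0$ for $k>n$. So the series converges strongly. For $a\in A_n$ we find $Fa\sim\sum_{k\leq n}F_{n+1}\chi_k^2a=F_{n+1}a\sim F_na$.

For any self-adjoint $F$ with this property, we have $[F,a]\sim[F_n,a]\sim0$ and $F^2a\sim F_n^2a\sim a$. Two such operators differ by a locally compact operator. The property is preserved by $\rho_*$.
\end{proof}

\begin{prop}\label{prop:local_rep}
If $(\A,E,\D)$ is half-closed, then $\{\varphi(\D^{(n)})\}$ is a local cycle on $E'$ with class $[\D]$.
\end{prop}
\begin{proof}
It is a local cycle by \eqref{eq:KQ}, \eqref{eq:loc_cpt} and Lemma \ref{lem:intertwine}. Passing to $\hat\D$ does not change this cycle, so we may assume that $\D=\D^*$. Let $F$ be as in Lemma \ref{lem:glue}, and let $a\in A_n$. Since $a=u_na$, the operator $(F-\varphi(\D^{(n+1)}))a\colon E\to E'$ is compact. By \eqref{eq:KQ} and Lemma \ref{lem:intertwine}, the operator $\varphi(\D^{(n+1)})a-\ve_aa\varphi(\D)$ is compact on $E$. Its range is fixed by $u_{n+2}$, so it is compact as a map into $E'$. Now apply Lemma \ref{lem:CS}.
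\end{proof}

\section{Local ellipticity}\label{sec:ell}

In the setting of Assumption \ref{ass:main}, consider the operators
\[
P_\tau:=(1-\tau)\mS+\tau\D\quad\text{on }\Dom\mS\cap\Dom\D,\qquad\tau\in[0,1] .
\]

\begin{defn}\label{defn:ell}
Let $\Lambda\subset\A$ be a set of homogeneous elements such that $A\Lambda$ spans a dense subspace of $A$. The \emph{domain condition} holds for $\Lambda$ if one of the following is true:
\begin{enumerate}[label=(\alph*)]
\item $a\Dom\D\subset\Dom\mS$ for all $a\in\Lambda$;
\item $\mS+\D$ is densely defined, its closure is regular, and $a,a^*\in\Lip^*(\overline{\mS+\D})$ for all $a\in\Lambda$.
\end{enumerate}
The \emph{local ellipticity condition} holds if, for some such $\Lambda$, the domain condition holds and each $a\in\Lambda$ admits a constant $c_a$ with
\begin{equation}\label{eq:ell}
(1-\tau)\|a\mS\psi\|\leq c_a\big(\|P_\tau\psi\|+\|\psi\|\big)\qquad\text{for all }\tau\in[0,1],\ \psi\in\Dom\mS\cap\Dom\D .
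\end{equation}
\end{defn}

Case (b) holds in particular if $\mS+\D$ is essentially self-adjoint with regular closure. The elements satisfying \eqref{eq:ell} form a left ideal, and this allows us to produce an approximate unit.

\begin{prop}\label{prop:unit}
If the local ellipticity condition holds, then it holds with $\Lambda=\{u_n\}$ for some even almost idempotent approximate unit $\{u_n\}\subset\A$.
\end{prop}
\begin{proof}
Let $Q$ denote any of $\D_1$, $\D$ and, in case (b), $\overline{\mS+\D}$. Choose a sequence $a_k\in\Lambda$ such that $\sum_kAa_k$ is dense. Each $a_k^*a_k$ has bounded commutator with $Q$, and is bounded from $\Dom Q^*$ to $\Dom Q$ in the graph norms. In case (a) it is also bounded from $\Dom\D$ to $\Dom\mS$. Put
\[
b:=\sum_k\delta_ka_k^*a_k ,
\]
where $\delta_k>0$ are so small that the series converges in all these norms, $\|b\|\leq1$, and $\sum_k\delta_k\|a_k\|c_{a_k}<\infty$. Then $b\in\Lip^*(Q)$, the element $b$ satisfies \eqref{eq:ell}, and in case (a) we have $b\Dom\D\subset\Dom\mS$. A positive functional which vanishes on $b$ vanishes on each $Aa_k$. So $b$ is strictly positive.

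Choose smooth functions $f_n\colon\R\to[0,1]$ with support in $[2^{-n-1},2]$ and $f_n=1$ on $[2^{-n},1]$. Then $u_n:=f_n(b)$ is an even almost idempotent approximate unit. Write $u_n=g_n(b)b=bg_n(b)$ with $g_n\in C_c^\infty(\R)$. We have $e^{itb}\in\Lip(Q)$ with $\|[Q,e^{itb}]\|\leq|t|\,\|[Q,b]\|$, so Fourier inversion gives $g_n(b)\in\Lip(Q)$. The first factorisation of $u_n$ now shows that $u_n\in\Lip^*(Q)$ and that $u_n$ satisfies \eqref{eq:ell}. In case (a), the second one shows that $u_n\Dom\D\subset\Dom\mS$.
\end{proof}

We fix this approximate unit, and define
\[
P^{(n)}_\tau:=(1-\tau)\mS^{(n)}+\tau\D^{(n)}\quad\text{on }\mathcal W_n:=\Dom\mS^{(n)}\cap\Dom\D^{(n)}\qquad(0<\tau<1),
\]
together with $P^{(n)}_1:=\D^{(n)}$.

\begin{prop}\label{prop:sums}
Fix $n$. The operators $P_\tau^{(n)}$, $\tau\in I$, are regular and self-adjoint. Their resolvents $R_\tau^\pm:=(P^{(n)}_\tau\pm i)^{-1}$ are strongly continuous on $I$, and
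\begin{equation}\label{eq:uniform}
\sup_{0<\tau<1}\Big((1-\tau)\big\|\mS^{(n)}R^\pm_\tau\big\|+\tau\big\|\D^{(n)}R^\pm_\tau\big\|\Big)<\infty .
\end{equation}
\end{prop}
\begin{proof}
Write $u=u_n$. For $\psi\in\mathcal W_n$ we have $u^2\psi\in\Dom\mS\cap\Dom\D$, and
\begin{align*}
\mS^{(n)}\psi&=u_{n+1}\mS u^2\psi-u_{n+1}[\mS,u]u\psi ,\\
P_\tau u^2\psi&=P_\tau^{(n)}\psi+\big((1-\tau)[\mS,u]+\tau[\D,u]\big)u\psi .
\end{align*}
Applying \eqref{eq:ell} to $a=u_{n+1}$ and the vector $u^2\psi$, we bound $(1-\tau)\|\mS^{(n)}\psi\|$ by a multiple of $\|P^{(n)}_\tau\psi\|+\|\psi\|$. The triangle inequality gives such a bound for $\tau\|\D^{(n)}\psi\|$ as well. Since $P_\tau^{(n)}$ is symmetric, we obtain
\begin{equation}\label{eq:apriori}
\|\psi\|+(1-\tau)\|\mS^{(n)}\psi\|+\tau\|\D^{(n)}\psi\|\leq c\,\|(P_\tau^{(n)}\pm i)\psi\| ,
\end{equation}
with $c$ independent of $\tau\in(0,1)$.

The space $\mathcal W_n$ is complete in the sum of the two graph norms. The maps $P^{(n)}_\tau\pm i\colon\mathcal W_n\to E$ are norm-continuous in $\tau$, and they are bounded below locally uniformly on $(0,1)$. By the method of continuity, they are bijective for all $\tau\in(0,1)$ if they are surjective for one such $\tau$.

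In case (a), any $\psi\in\Dom\D^{(n)}$ satisfies $u^2\psi=u_{n+1}u^2\psi\in\Dom\mS$. So $\mathcal W_n=\Dom\D^{(n)}$, and bijectivity at $\tau=1$ persists for $\tau$ close to $1$. In case (b), the operator $P^{(n)}_{1/2}$ is closed by \eqref{eq:apriori}. It agrees with the regular self-adjoint operator $\frac12(\overline{\mS+\D})^{(n)}$ on $\Dom\mS\cap\Dom\D$, which is a core for the latter. This gives surjectivity at $\tau=\frac12$. In both cases $\mathcal W_n$ is dense. Hence every $P_\tau^{(n)}$ is regular and self-adjoint, and \eqref{eq:uniform} follows from \eqref{eq:apriori}.

The resolvents are norm-continuous on $(0,1)$. To treat $\tau\to1$, let $X_\tau^\pm:=(\mS^{(n)}R_\tau^\mp)^*$ and $Y_\tau^\pm:=(\D^{(n)}R_\tau^\mp)^*$. These operators extend $R^\pm_\tau\mS^{(n)}$ and $R^\pm_\tau\D^{(n)}$, and they satisfy
\begin{equation}\label{eq:XY}
(1-\tau)X_\tau^\pm+\tau Y_\tau^\pm\pm iR_\tau^\pm=1 .
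\end{equation}
The operators $(1-\tau)X^\pm_\tau$ are uniformly bounded, and they tend to zero on $\Dom\mS^{(n)}$ as $\tau\to1$. So they tend to zero strongly. Then \eqref{eq:XY} gives $R^\pm_\tau(\D^{(n)}\pm i)\psi\to\psi$ for $\psi\in\Dom\D^{(n)}$, that is, $R_\tau^\pm\to R_1^\pm$ strongly.
\end{proof}

The operators $P^{(n)}_\tau$, $R^\pm_\tau$, $X^\pm_\tau$ and $Y^\pm_\tau$ commute with $u_m$ for $m>n$. From now on we restrict them to $E'=E_1'\hot_BE_2$.

\section{The adiabatic deformation}\label{sec:def}

\begin{assumption}\label{ass:def}
In addition to Assumption \ref{ass:main}, the connection condition and the local ellipticity condition hold. We take $\D_2$ and $\E_1$ as in Lemma \ref{lem:connection}, and $\{u_n\}$ as in Proposition \ref{prop:unit}.
\end{assumption}

Let $\fS$ denote $C_0(\R)$, graded by even and odd functions. Multiplication by the coordinate $x$ gives an unbounded Kasparov module $(\C,\fS,x)$.

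\subsection{The deformation algebra}

Write $\mathcal K:=\End^0(E_2)$. For $b\in B$ and $f\in\fS+\C\varphi$ we have
\begin{equation}\label{eq:asym}
\lim_{\tau\to0}\big\|[f(\tau\D_2),b]\big\|=0 .
\end{equation}
Indeed, for $b\in\B$ this follows from \eqref{eq:resolvent} and Lemma \ref{lem:intertwine}, because the functions $(x\pm i)^{-1}$ generate $\fS$. The general case follows by density.

\begin{lem}\label{lem:cp}
There is an even, completely positive contraction $L\colon B\hot\fS\to C_b(I,\mathcal K)$ such that $\|L_\tau(b\hot f)-bf(\tau\D_2)\|\to0$ as $\tau\to0$.
\end{lem}
\begin{proof}
Consider the Hilbert $C$-module $L^2(\R)\otimes E_2$, graded by $\Psi(t)\mapsto\gamma\Psi(-t)$, where $\gamma$ is the grading of $E_2$. The formulas
\[
(\sigma(b)\Psi)(t):=b\Psi(\ve_bt),\qquad\sigma(f):=f(-i\partial_t)\otimes1
\]
define graded-commuting representations of $B$ and $\fS$, and hence a representation $\sigma$ of $B\hot\fS$. Let $g_\tau(t):=(\tau/\pi)^{\frac14}e^{-\tau t^2/2}$. Define even adjointable isometries $W_\tau\colon E_2\to L^2(\R)\otimes E_2$ by
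\[
(W_\tau\eta)(t):=g_\tau(t)e^{it\tau\D_2}\eta ,
\]
and put $L_\tau(y):=W_\tau^*\sigma(y)W_\tau$. These maps are even, completely positive and contractive. By density, it suffices to check the remaining claims for $b\in\B$ and for Schwartz functions $f(x)=\int\hat f(s)e^{isx}ds$. We compute
\[
L_\tau(b\hot f)=\int g_\tau(t)e^{-it\tau\D_2}\,b\,h_{\tau,\ve_bt}(\D_2)\,dt,\qquad h_{\tau,t}(x):=\int\hat f(s)g_\tau(t+s)e^{i(t+s)\tau x}ds .
\]
The map $(\tau,t)\mapsto h_{\tau,t}\in C_0(\R)$ is continuous and bounded on $I\times\R$. So the integrand is compact and norm-continuous, and dominated convergence gives $L(b\hot f)\in C_b(I,\mathcal K)$.

From $\|e^{is\D_2}b-be^{i\ve_bs\D_2}\|\leq|s|\,\|[\D_2,b]\|$ and $\int t^2g_\tau(t)^2dt=(2\tau)^{-1}$ we get
\[
\|\sigma(b)W_\tau-W_\tau b\|\leq(\tau/2)^{\frac12}\|[\D_2,b]\| .
\]
Moreover, $W_\tau^*\sigma(f)W_\tau=\int\hat f(s)e^{-\tau s^2/4}e^{is\tau\D_2}ds$ differs from $f(\tau\D_2)$ by $o(1)$ in norm. Together these two facts prove the stated limit.
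\end{proof}

By \eqref{eq:asym}, the map $L$ is multiplicative modulo $C_0(I,\mathcal K)$. Therefore
\[
\fB:=\big\{(y,k)\in(B\hot\fS)\oplus C_b(I,\mathcal K):k-L(y)\in C_0(I,\mathcal K)\big\}
\]
is a graded $C^*$-algebra. It has evaluation maps $\ev_0(y,k):=y$ and $\ev_\tau(y,k):=k_\tau$ for $\tau\in I$. The extension
\[
0\to C_0(I,\mathcal K)\to\fB\xrightarrow{\ \ev_0\ }B\hot\fS\to0
\]
has $\sigma$-unital ideal and quotient, so $\fB$ is $\sigma$-unital. It has the section $y\mapsto(y,L(y))$, and its ideal is contractible. Theorem \ref{thm:exact} thus gives the following.

\begin{coro}\label{coro:inj}
The map $(\ev_0)_*\colon\KK(A,\fB)\to\KK(A,B\hot\fS)$ is injective.
\end{coro}

The algebras $B$ and $C[0,1]$ act on $\fB$ by multipliers. By \eqref{eq:asym}, so does $m(f):=(1\hot f,f(\tau\D_2))$ for $f\in\fS+\C\varphi$, and $b\,m(f)\in\fB$ when $f\in\fS$. By \eqref{eq:asym} and Lemma \ref{lem:intertwine}, the commutator $[m(\varphi),b]$ lies in $C_0(I,\mathcal K)$. Also, $b(1-m(\varphi)^2)=b\,m(1-\varphi^2)\in\fB$. Hence $(B,\fB,m(\varphi))$ is a Kasparov module. Its class $w\in\KK(B,\fB)$ satisfies
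\begin{equation}\label{eq:w}
(\ev_0)_*w=[(B,B\hot\fS,1\hot\varphi)],\qquad(\ev_1)_*w=[\D_2] ,
\end{equation}
where we view $\ev_1$ as a representation of $\fB$ by compact operators on $E_2$.

Let $Z$ be the closure of $\hat\D_1\hot1+1\hot x$ on the algebraic tensor product $\Dom\hat\D_1\odot C_c(\R)$. By the theorem of Baaj and Julg on exterior products \cite{BJ83}, the triple $(\A,\hat E_1\hot\fS,Z)$ is an unbounded Kasparov module which represents the exterior product of $[\hat\D_1]=[\D_1]$ and $[x]$. In other words,
\begin{equation}\label{eq:Z}
[Z]=[\D_1]\otimes_B(\ev_0)_*w .
\end{equation}
We identify $E_1'$ with $VE_1'$, so that $(\hat E_1\hot\fS)'=E_1'\hot\fS$. For $\xi\in E_1'\cap\Dom\hat\D_1$ and $f\in C_c(\R)$ we have
\begin{equation}\label{eq:Zn}
Z^{(n)}(\xi\hot f)=\D_1^{(n)}\xi\hot f+\ve_\xi u_n^2\xi\hot xf .
\end{equation}
These tensors span a core for $Z^{(n)}$ on $E_1'\hot\fS$. To see this, apply $u_m$, $m>n$, to the core $\Dom\hat\D_1\odot C_c(\R)$.

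\subsection{The deformed module}

Consider the Hilbert $\fB$-module
\[
\fE:=E_1'\hot_B\fB ,
\]
on which $A$ acts essentially. Through the evaluation maps, an element $e\in\fE$ is a family $(e_\tau)_{\tau\in[0,1]}$ with $\|e\|=\sup_\tau\|e_\tau\|$. Here $e_0\in E_1'\hot\fS$, while $e_\tau$ is a compact operator from $E_2$ to $E'$ for $\tau\in I$. The submodule $\fE_c:=\{e:e_0=0\}$ consists of all $C_0$-functions on $I$ with values in these compact operators, and $\fE/\fE_c=E_1'\hot\fS$. For $\xi\in E_1'$ and $f\in\fS$, factorising $\xi=\xi'b$ gives the element
\[
\Theta(\xi\hot f):=\xi'\hot b\,m(f)=\big(\xi\hot f,\;T_\xi f(\tau\D_2)\big)\in\fE .
\]
We extend $\Theta$ linearly to the algebraic tensor product.

Consider a bounded family of adjointable operators, acting on $E_1'\hot\fS$ for $\tau=0$ and on $E'$ for $\tau\in I$. If both the family and its adjoint preserve $\fE$, it defines an element of $\End(\fE)$, whose norm is at most the supremum of the fibre norms. For fixed $n$, let $\bR^\pm$ be the family with fibres $(Z^{(n)}\pm i)^{-1}$ at $\tau=0$ and $R^\pm_\tau$ at $\tau\in I$.

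\begin{prop}\label{prop:regular}
The families $\bR^\pm$ preserve $\fE$. They are the resolvents $(\bP^{(n)}\pm i)^{-1}$ of an odd regular self-adjoint operator $\bP^{(n)}$ on $\fE$.
\end{prop}
\begin{proof}
By strong continuity, $\bR^\pm$ preserves $\fE_c$. Each $R^\pm_\tau$ has dense range, so a partition of unity on $I$ shows that $\bR^\pm\fE_c$ is dense in $\fE_c$.

Let $\xi$ and $f$ be as in \eqref{eq:Zn}, and put $e:=\Theta\big((Z^{(n)}\pm i)(\xi\hot f)\big)$. Together with $\fE_c$, such elements span a dense subspace of $\fE$. We claim that
\begin{equation}\label{eq:claim}
\bR^\pm e-\Theta(\xi\hot f)\in\fE_c .
\end{equation}
This family vanishes at $\tau=0$, and is compact-valued and norm-continuous on $I$. We must show that it tends to zero as $\tau\to0$. Multiply \eqref{eq:XY} on the right by $T_\xi f(\tau\D_2)$, and use $X^\pm_\tau T_\xi=R_\tau^\pm T_{\D_1^{(n)}\xi}$. This gives
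\[
R_\tau^\pm e_\tau-T_\xi f(\tau\D_2)=\tau R_\tau^\pm T_{\D_1^{(n)}\xi}f(\tau\D_2)-\Gamma_\tau(\xi) ,
\]
where
\[
\Gamma_\tau(\xi):=\tau Y^\pm_\tau T_\xi f(\tau\D_2)-\ve_\xi R^\pm_\tau T_{u_n^2\xi}\,(xf)(\tau\D_2) .
\]
The operator $\Gamma_\tau(\zeta)$ makes sense for every $\zeta\in E_1'$. By \eqref{eq:uniform}, we have $\|\Gamma_\tau(\zeta)\|\leq c\|\zeta\|$ with $c$ independent of $\tau$. For $\zeta\in\E_1$, the connection condition gives
\[
\Gamma_\tau(\zeta)=\tau R_\tau^\pm u_n\big(\D T_{u_n\zeta}-\ve_\zeta T_{u_n\zeta}\D_2\big)f(\tau\D_2)=O(\tau) .
\]
As $\E_1$ is dense in $E_1'$, it follows that $\Gamma_\tau(\xi)\to0$. This proves \eqref{eq:claim}.

Thus $\bR^\pm$ preserves $\fE$, and by \eqref{eq:claim} it has dense range. Fibrewise we see that $\bR^\pm$ is injective, that $(\bR^\pm)^*=\bR^\mp$, and that $\bR^+-\bR^-=-2i\bR^+\bR^-=-2i\bR^-\bR^+$. Hence $\bP^{(n)}:=(\bR^+)^{-1}-i$ is densely defined and symmetric, and $\bP^{(n)}\pm i$ is surjective with inverse $\bR^\pm$. It is odd because its fibres are.
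\end{proof}

\begin{prop}\label{prop:compact}
For $a\in\A_n$, the operator $\bT:=a\bR^\pm$ is compact on $\fE$.
\end{prop}
\begin{proof}
Choose a continuous function $\theta\colon[0,1]\to[0,1]$ with $\theta=1$ on $[0,\frac13]$ and $\theta=0$ on $[\frac23,1]$. For $\tau\geq\frac13$ we factorise
\[
\bT_\tau=a(\D^{(n)}+i)^{-1}\cdot(\D^{(n)}+i)R_\tau^\pm .
\]
The first factor is compact by \eqref{eq:loc_cpt}, and the second is uniformly bounded by \eqref{eq:uniform}. So $(1-\theta)\bT$ is a norm limit of operators $(1-\theta)k\bT$ with $k\in\End^0(E')$. These are compact, because $C_0(I,\End^0(E'))=\End^0(\fE_c)\subset\End^0(\fE)$.

For $0<\tau\leq\frac23$ we use instead
\[
\bT_\tau=\big(a(\D_1^{(n)}+i)^{-1}\hot1\big)\cdot(\mS^{(n)}+i)R_\tau^\pm .
\]
Here $a(\D_1^{(n)}+i)^{-1}$ is compact on $E_1'$, and the second factor is again uniformly bounded. Also, $\bT_0$ is compact by \eqref{eq:loc_cpt} for $Z$. Given $\delta>0$, we can therefore find finitely many homogeneous $\xi_j,\eta_j\in\E_1$ such that
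\[
\Big\|\theta\bT-\theta\sum_jT_{\xi_j}T_{\eta_j}^*\bT\Big\|<\delta ,
\]
where $T_\xi$ now also denotes the creation operator $\fB\to\fE$.

Let $f_l(x):=(1+x^2/l^2)^{-1}$, so that $|1-f_l(x)|\leq|x|/2l$. By \eqref{eq:KQ} and \eqref{eq:uniform}, the operator $\bT_\tau$ maps into $\Dom\D$, and $\tau\D\bT_\tau$ is uniformly bounded for $\tau\in I$. By the connection condition, $\tau\D_2T_{\eta_j}^*\bT_\tau$ is then uniformly bounded too. Hence
\[
\sup_{\tau\in I}\big\|(1-f_l(\tau\D_2))T_{\eta_j}^*\bT_\tau\big\|\to0\qquad(l\to\infty) .
\]
Since $\bT_0$ is compact, we also have $(1-1\hot f_l)T_{\eta_j}^*\bT_0\to0$. So for large $l$, the operator $\theta\bT$ lies within $2\delta$ of $\theta\sum_jT_{\xi_j}m(f_l)T_{\eta_j}^*\bT$. The latter is compact, because $\xi_j=\xi_j'b_j$ and $b_jm(f_l)\in\fB$.
\end{proof}

\begin{prop}\label{prop:z}
The sequence $\{\varphi(\bP^{(n)})\}$ is a local cycle on $\fE$. Its class $z\in\KK(A,\fB)$ satisfies $(\ev_0)_*z=[Z]$ and $(\ev_1)_*z=[\D]$.
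\end{prop}
\begin{proof}
Let $a\in\A_n$ and $m\geq n$. By \eqref{eq:KQ}, in each fibre $a$ intertwines $\bP^{(n)}_\tau$ with $\bP^{(m)}_\tau$, and the remainders are
\[
\bK_0=u_mK_{\D_1}\hot1,\qquad\bK_\tau=u_mK_{\D_1}\hot1+\tau u_m(K_\D-K_\mS)\quad(\tau\in I) .
\]
Here we used that $1\hot x$ graded-commutes with $A$, and that $K_\mS=K_{\D_1}\hot1$. The operator $u_mK_{\D_1}$ restricts to an element of $\End(E_1')$. The family $\tau u_m(K_\D-K_\mS)$ and its adjoint map $\fE$ into $\fE_c$. So $\bK\in\End(\fE)$.

The identity \eqref{eq:resolvent} holds in every fibre, and hence on $\fE$. Thus $a$ intertwines $\bP^{(n)}$ with $\bP^{(m)}$. Lemma \ref{lem:intertwine} and Proposition \ref{prop:compact} now show that we have a local cycle. Its images under $\ev_0$ and $\ev_1$ are the local cycles $\{\varphi(Z^{(n)})\}$ on $E_1'\hot\fS$ and $\{\varphi(\D^{(n)})\}$ on $E'$. Their classes are given by Proposition \ref{prop:local_rep}.
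\end{proof}

\section{The Kasparov product of half-closed modules}\label{sec:product}

\begin{thm}\label{thm:main}
Let $A$ be a separable graded $C^*$-algebra, and let $B$ and $C$ be $\sigma$-unital graded $C^*$-algebras. Let $(\A,(E_1)_B,\D_1)$, $(\B,(E_2)_C,\D_2)$ and $(\A,(E_1\hot_BE_2)_C,\D)$ be half-closed modules as in Assumption \ref{ass:main}. Suppose that the connection condition (Definition \ref{defn:connection}) and the local ellipticity condition (Definition \ref{defn:ell}) hold. Then
\[
[\D]=[\D_1]\otimes_B[\D_2]\in\KK(A,C) .
\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:connection} and Proposition \ref{prop:unit}, we may work under Assumption \ref{ass:def}. Proposition \ref{prop:z} and \eqref{eq:Z} give
\[
(\ev_0)_*z=[Z]=(\ev_0)_*\big([\D_1]\otimes_Bw\big) .
\]
So $z=[\D_1]\otimes_Bw$ by Corollary \ref{coro:inj}. Now apply $(\ev_1)_*$, and use Proposition \ref{prop:z} and \eqref{eq:w}.
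\end{proof}

\subsection{Local positivity}

\begin{lem}\label{lem:angle}
Let $0\leq\kappa<2$ and $c\geq0$. There is a constant $c'$, depending only on $\kappa$ and $c$, such that for all $p,q,\psi\in E$ the inequality
\[
2\Re\la p|q\ra\geq-\kappa\|p\|\,\|q\|-c\|\psi\|\big(\|\psi\|+\|p\|+\|q\|\big)
\]
implies $\|p\|\leq c'(\|p+q\|+\|\psi\|)$.
\end{lem}
\begin{proof}
Put $r:=p+q$ and $t:=\|r\|+\|\psi\|$. Insert the hypothesis into $2\la p|p\ra=2\Re\la p|r\ra-2\Re\la p|q\ra$, and use $\|q\|\leq\|p\|+\|r\|$. Taking norms, we obtain
\[
(2-\kappa)\|p\|^2\leq(4+2c)\,t\,\|p\|+ct^2 ,
\]
which implies the claim.
\end{proof}

\begin{thm}\label{thm:positivity}
In the setting of Assumption \ref{ass:main}, suppose that the connection condition holds, and that the domain condition holds for a set $\Lambda$ as in Definition \ref{defn:ell}. Suppose that for each $a\in\Lambda$ there are $\kappa_a\in[0,2)$ and $c_a\geq0$ such that \eqref{eq:intro_angle} holds for all $\psi\in\Dom\mS\cap\Dom\D$. Then $[\D]=[\D_1]\otimes_B[\D_2]$.
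\end{thm}
\begin{proof}
Multiply \eqref{eq:intro_angle} by $\tau(1-\tau)$, and apply Lemma \ref{lem:angle} with $p=(1-\tau)\mS a\psi$ and $q=\tau\D a\psi$. This gives $(1-\tau)\|\mS a\psi\|\leq c'(\|P_\tau a\psi\|+\|\psi\|)$. Since $[\mS,a]$ and $[\D,a]$ are bounded, \eqref{eq:ell} follows, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{coro}\label{coro:positivity}
In the setting of Assumption \ref{ass:main}, suppose that the connection condition holds. Let $\Lambda\subset\A$ be a set of homogeneous elements which generates a dense left ideal of $A$. Suppose that for each $a\in\Lambda$ we have $a\Dom\D\subset\Dom\mS$ and, for some $c_a\geq0$,
\[
2\Re\la\mS a\psi|\D a\psi\ra\geq-c_a\big\la a\psi\big|(1+\D^*\D)^{\frac12}a\psi\big\ra\qquad\text{for all }\psi\in\Dom\D .
\]
Then $[\D]=[\D_1]\otimes_B[\D_2]$.
\end{coro}
\begin{proof}
The inner product on the right has norm at most $\|a\psi\|(\|a\psi\|+\|\D a\psi\|)$. So \eqref{eq:intro_angle} holds with $\kappa_a=0$.
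\end{proof}

\begin{remark}
Corollary \ref{coro:positivity} contains \cite[Theorems 3.3, 6.11 and 6.13]{Dun20b}, and Kucerovsky's theorem in the form with $\Dom\D\subset\Dom\mS$. (We do not discuss the variant in \cite{Kuc97} with compatible resolvents.) Theorem \ref{thm:positivity} also contains \cite[Theorem 6.3]{Dun20b}. To see this, apply the hypotheses of that theorem for the index $n+1$ to the vector $u_n\psi$. The extra term $2\Re\la[\mS,u_{n+1}]u_n\psi|\D u_n\psi\ra$ is absorbed by the remainder in \eqref{eq:intro_angle}.
\end{remark}

In the constructive approach to the product, one has $\D=\overline{\mS+\mT}$ for an odd symmetric operator $\mT$. The following extends \cite[Proposition 6.16]{Dun20b} to anti-commutators $[\mS,\mT]$ of second order.

\begin{coro}
In the setting of Assumption \ref{ass:main}, suppose that $\D=\overline{\mS+\mT}$ and that the connection condition holds. Let $\Lambda$ be as in Corollary \ref{coro:positivity}. Suppose that each $a\in\Lambda$ maps $\Dom\D$ into $\Dom\mS\cap\Dom\mT$, and satisfies \eqref{eq:intro_angle} on $\Dom\D$ with $\mT$ in place of $\D$ and with some $\kappa_a<2$. Then $[\D]=[\D_1]\otimes_B[\D_2]$.
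\end{coro}
\begin{proof}
We have $P_\tau a\psi=\mS a\psi+\tau\mT a\psi$. So \eqref{eq:ell} follows from Lemma \ref{lem:angle} with $p=\mS a\psi$ and $q=\tau\mT a\psi$.
\end{proof}

\subsection{Submersions of open manifolds}

Let $\pi\colon M\to N$ be a surjective submersion of manifolds without boundary, with smooth positive densities on $N$ and along the fibres. Let $V_1\to M$ and $V_2\to N$ be graded hermitian bundles. Consider odd symmetric first-order differential operators $\D_1$, $\D_2$ and $\D$ on $V_1$, $V_2$ and $V_1\hot\pi^*V_2$, with self-adjoint principal symbols $\sigma_{\D_1}$, $\sigma_{\D_2}$ and $\sigma_\D$. We assume that $\D_2$ and $\D$ are elliptic. We assume that $\D_1$ is vertical and vertically elliptic, and that its closure on the Hilbert $C_0(N)$-module of fibrewise $L^2$-sections is regular. The closures then define half-closed modules over $C_c^\infty(M)$ and $C_c^\infty(N)$, as in Assumption \ref{ass:main}; see \cite{Hil10,Dun20a}. In \cite{Dun20a} the product formula is proved when $\D$ is the tensor sum of $\D_1$ and $\D_2$. Theorem \ref{thm:main} needs only ellipticity.

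\begin{prop}\label{prop:submersion}
Suppose that $\sigma_\D(\pi^*\eta)=1\hot\sigma_{\D_2}(\eta)$ for all $\eta\in T^*N$, and that $(1-\tau)\mS+\tau\D$ is elliptic for all $\tau\in(0,1]$. Then $[\D]=[\D_1]\otimes_{C_0(N)}[\D_2]$.
\end{prop}
\begin{proof}
For $\xi\in C_c^\infty(M,V_1)$, the first hypothesis shows that $\D T_\xi-\ve_\xi T_\xi\D_2$ has order zero. This gives the connection condition. By ellipticity of $\D$, any $a\in C_c^\infty(M)$ maps $\Dom\D$ into the compactly supported $H^1$-sections, and these lie in $\Dom\mS$.

Near a point of $M$, choose coordinates $(x,y)$ with $\pi(x,y)=y$, and trivialise the bundles. Up to uniformly bounded terms of order zero, $P_\tau$ equals $s_\tau(-i\partial_x,-i\tau\partial_y)$, where
\[
s_\tau(\zeta,\eta):=(1-\tau)\sigma_\mS(\zeta\,dx)+\tau\sigma_\D(\zeta\,dx)+\sigma_\D(\eta\,dy) .
\]
Let $(\zeta,\eta)\neq0$. For $\tau>0$, this matrix is the symbol of $P_\tau$ at $\zeta\,dx+\tau^{-1}\eta\,dy$, so it is invertible. For $\tau=0$ it is invertible as well, since $s_0^2=\sigma_{\D_1}(\zeta\,dx)^2\hot1+1\hot\sigma_{\D_2}(\eta\,dy)^2$. By compactness, $s_\tau(\zeta,\eta)$ is bounded below by a fixed multiple of $|\zeta|+|\eta|$, uniformly in $\tau\in[0,1]$. Freezing the coefficients and using the Fourier transform, we obtain
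\[
\|\partial_x\phi\|+\tau\|\partial_y\phi\|\leq c\big(\|P_\tau\phi\|+\|\phi\|\big)
\]
for all $H^1$-sections $\phi$ supported in a small neighbourhood of the point. Both $c$ and the neighbourhood are independent of $\tau$. Hence \eqref{eq:ell} holds for all $a\in C_c^\infty(M)$ supported in such a neighbourhood, and we take these functions as $\Lambda$.
\end{proof}

\subsection{Sharpness}

Take $A=B=C=\C$, $E_2=\C$ and $\D_2=0$. Then $\mS=\D_1$ and $\D$ are odd self-adjoint operators with compact resolvent on a Hilbert space $H=H^+\oplus H^-$. The connection condition holds with $\E_1=\Dom\D$. The product formula says that the components $\mS^+,\D^+\colon H^+\to H^-$ have the same index.

\begin{prop}\label{prop:sharp}
Each of the following sets of conditions is satisfied by some pair $\mS$, $\D$ with different indices.
\begin{enumerate}
\item $\Dom\D=\Dom\mS$, and \eqref{eq:intro_angle} holds with $a=1$, $\kappa_a=2$ and $c_a=0$.
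\item $\Dom\D\subset\Dom\mS$, the operator $\D+t\mS$ is self-adjoint with compact resolvent for every $t\in\R$, and
\[
2\Re\la\mS\psi|\D\psi\ra\geq-3\big\la\psi\big|\,\omega(|\D|)\,|\D|\,\psi\big\ra
\]
as quadratic forms on $\Dom\D$. Here $\omega\colon[0,\infty)\to[1,\infty)$ is any prescribed continuous function which tends to infinity.
\item $\Dom\mS\cap\Dom\D$ is a core for both operators, and $\Re\la\mS\psi|\D\psi\ra\geq0$ on it.
\end{enumerate}
\end{prop}
\begin{proof}
On $H^\pm=\ell^2(\{1,2,\dots\})$, let $Ne_n:=ne_n$ and $Ue_n:=e_{n+1}$. For a non-decreasing unbounded sequence $\mu(n)\geq1$, put $\D^+:=N$ and $\mS^+:=U\mu(N)$. The indices are $0$ and $-1$. The choice $\mu(n)=n$ gives (1), by the Cauchy--Schwarz inequality.

For (2), take $\mu(n):=\inf_{k\geq n}\min(\omega(k),\sqrt k)$. Then $\mS$ is relatively compact with respect to $\D$. On $H^+$ and on $H^-$, the quantity $|\la\mS\psi|\D\psi\ra|$ is at most
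\[
\sum_n(n+1)\mu(n)|\psi_n|\,|\psi_{n+1}|\leq\tfrac32\sum_nn\mu(n)|\psi_n|^2 ,
\]
and the inequality follows.

For (3), let $H^\pm=L^2(0,\pi)$ and $W(x):=\frac12\cot x$. Define $\D$ and $\mS$ as the closures of the operators on $C_c^\infty(0,\pi)^{\oplus2}$ with components
\[
\D^\pm:=\pm\partial_x-W,\qquad\mS^\pm:=\pm\partial_x+W=-\D^\mp .
\]
The formal solutions of $\D\psi=0$ are spanned by $(\sin^{\frac12}x,0)$ and $(0,\sin^{-\frac12}x)$. The second is not square-integrable near either endpoint. By Weyl's alternative \cite{Wei87}, $\D$ is therefore self-adjoint. The substitution $\psi=f\sin^{\frac12}x$ identifies $\D^-\D^+$ with the Laplacian on rotation-invariant functions on the $2$-sphere, and $\D^-$ is injective. Hence $\D$ has compact resolvent and index $1$. Consequently, $\mS$ is self-adjoint with compact resolvent and index $-1$.

Since $W'=-\frac12-2W^2$, we have for $\psi\in C_c^\infty(0,\pi)$ that
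\[
\Re\la\mS^\pm\psi|\D^\pm\psi\ra=\|\psi'\|^2-\|W\psi\|^2=\|\psi'-W\psi\|^2+\tfrac12\|\psi\|^2\geq0 .
\]
The components of an element of $\Dom\mS\cap\Dom\D$ satisfy $\psi',W\psi\in L^2$, so they lie in $H_0^1(0,\pi)$. Both operators are bounded on $H^1_0(0,\pi)$ by Hardy's inequality. So the inequality extends to $\Dom\mS\cap\Dom\D$.
\end{proof}

Part (1) shows that the range $\kappa_a<2$ in Theorem \ref{thm:positivity} is optimal. Part (2) shows that the weight $(1+\D^*\D)^{\frac12}$ in Corollary \ref{coro:positivity} cannot be multiplied by any function of $|\D|$ which tends to infinity. It also shows that the uniformity of \eqref{eq:ell} as $\tau\to0$ cannot be dropped. Part (3) shows that the domain condition cannot be weakened to the existence of a common core.

\begin{remark}\label{rem:CS}
Theorem \ref{thm:main} cannot be proved by checking the Connes--Skandalis positivity condition for $F_\D$ and $F_{\alpha\mS}$, with any $\alpha>0$. On $H^\pm=\ell^2\otimes\C^2$, take $\mS^+=N\otimes s$ and $\D^+=N\otimes d$, where
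\[
s=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad d=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\begin{pmatrix}2&i\\-i&1\end{pmatrix} .
\]
We have $\det d\neq0$, and $\det(s+hd)=1-h^2-2ih\neq0$ for all $h\geq0$. So \eqref{eq:ell} holds with $a=1$. But the unitary parts of $s$ and $d$ are $1$ and $\operatorname{diag}(1,-1)$. Hence $-2$ lies in the essential spectrum of the anti-commutator $[F_{\alpha\mS},F_\D]$ for every $\alpha>0$.
\end{remark}

\end{document}
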